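\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\Sol}{\calf_{\mathrm{Sol}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\srk}{srk}
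\DeclareMathOperator{\Spin}{Spin}
\newcommand{\autf}{\Aut_\calf}

\title{The exoticity index of simple fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park proved that every saturated fusion system over a finite $p$-group $S$ is
induced by conjugation in some finite group containing $S$. Its exoticity index
measures how much larger than $S$ the Sylow $p$-subgroups of such a group must
be. We show that at every prime, this index is unbounded on simple fusion
systems. For $p\ge5$, we give simple fusion systems over groups $S$ of fixed
rank whose index lies between two positive powers of $|S|$. Their limit is a
fusion system over a discrete $p$-toral group that is not induced by any compact
Lie group, whether or not the subgroup is required to be Sylow. The proofs use
the classification of finite simple groups, and the construction by Oliver and
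Ruiz of fusion systems of all exponents from a single minimally active module.
\end{abstract}

\maketitle

When $S$ is a $p$-subgroup of a group $G$, we write $\calf_S(G)$ for the
category of subgroups of $S$ and maps between them given by conjugation in $G$.
If $G$ is finite and $S$ is a Sylow $p$-subgroup, this is a \emph{saturated
fusion system}. A saturated fusion system over a finite $p$-group that does not
arise in this way is called \emph{exotic}. Our reference for the general theory
is \cite{AKO}.

Exotic fusion systems do come from groups once one of the two conditions is
dropped. Leary and Stancu \cite{LeSt} and Robinson \cite{Rob} kept the Sylow
condition and allowed $G$ to be infinite. Park \cite{P1} kept $G$ finite and
dropped the Sylow condition. This led him to define the \emph{exoticity index}
of a saturated fusion system $\calf$ over a finite $p$-group $S$:
\[ e(\calf)=\min\bigl\{v_p(|G|)-v_p(|S|) \,\big|\,
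   G\text{ finite},\ S\le G,\ \calf=\calf_S(G)\bigr\}. \]
Thus $e(\calf)>0$ exactly when $\calf$ is exotic. Park's groups are wreath
products $S\wr\Sigma_N$, and the upper bounds they give are very large, even
when $|S|=7^3$ \cite{P2}. This leaves the problem of how large the index really
is. Is it bounded? Can the wreath products be replaced by groups whose Sylow
subgroups have order polynomial in $|S|$? We know of no earlier lower bound
beyond the inequality $e(\calf)\ge1$ for exotic $\calf$.

We answer both questions in the negative. Our main theorems are stated at the
ends of Sections \ref{s:finite}, \ref{s:infinite}, and \ref{s:small}. In Theorem
\ref{ThA}, for each $p\ge5$, we give simple fusion systems $\calf_k$ over groups
$S_k$ of order $p^{nk+1}$, where $n=2p-1$, such that
\[ \tfrac1{62}\,p^{k-1}-nk-1 \;<\; e(\calf_k) \;\le\; p^{Ck} \]
for some $C$ independent of $k$. So a finite group that induces $\calf_k$ has
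Sylow subgroups of order exponential in a power of $|S_k|$, and on this scale
Park's construction is optimal.

Theorem \ref{ThB} treats the limit $\calf_\infty$, a fusion system over an
infinite discrete $p$-toral group $S$ in the sense of \cite{BLO3}. Broto, Levi,
and Oliver \cite{BLOR} have studied which such systems are realized by groups
with $S$ as a Sylow subgroup. We show that Park's theorem does not extend to
this setting: no compact Lie group containing $S$ induces $\calf_\infty$, and
neither does any linear torsion group in characteristic different from $p$.
Theorem \ref{ThC} says that the index is unbounded on simple fusion systems at
every prime. For $p=2$, it is unbounded on the Benson--Solomon systems.

The method comes from the work of Oliver and Ruiz \cite{OR}, which continues
\cite{O1,COS}. They start with a module $V$ for a finite group $W$, on which a
Sylow $p$-subgroup $U$ of order $p$ has just one nontrivial Jordan block. They
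lift $V$ to an abelian group $A$ of any exponent $p^k\le\infty$, and adjoin to
the fusion in $A\rtimes W$ a copy of $SL_2(p)$ acting on a small subgroup. The
point for us is that $V$ stays fixed while $k$ grows. The added $SL_2(p)$ forces
a group that induces the fusion system either to have rank of the order of $p^k$
or to reduce to a central product of quasisimple groups (Section
\ref{s:reduction}). The second possibility is then ruled out by a property of
$V$ alone (Section \ref{s:hidden}): a subspace of $V$ has an automorphism that
agrees with an element of $W$ on each vector, but not on all vectors at once.

The distinction between these two kinds of conjugacy, and its behavior in
classical groups, were studied by Larsen \cite{Larsen}. The reduction to
quasisimple groups is modelled on the usual proofs of exoticity, as in
\cite[\S\,9]{BLO2}, although normal $p$-subgroups can no longer be factored
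out. Our upper bound is a quantitative form of the biset constructions in
\cite{BLO2,P1,P3}. The fusion systems $\calf_k$ themselves are not new; see also
\cite{BM,Ruiz}.

We have not been able to answer the following questions.
\begin{enumerate}[\bf Q1: ]
\item What is the best exponent in Theorem \ref{ThA}? Our two bounds give very
different powers of $|S_k|$.
\item Can the index grow like a power of $|S|$ when $p=2$ or $3$? At these
primes we only prove that it is unbounded.
\end{enumerate}

Throughout, $v_p$ is the $p$-adic valuation. For a finite group $G$, we let
$\srk_p(G)$ be the largest rank of an elementary abelian $p$-group that is a
section (subquotient) of $G$. Thus $\srk_p(G)\le v_p(|G|)$. For a $p$-group
$P$, the subgroup $\Omega_j(P)$ is generated by the elements of order at most
$p^j$, and $\mho^1(P)$ by the $p$-th powers. We count the Tits group among the
sporadic groups.

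\section{Background}\label{s:background}

We begin with the part of \cite{OR} that we need.

\begin{Not}\label{n:1}
Let $p$ be an odd prime. Let $W$ be a finite group with a nonnormal Sylow
$p$-subgroup $U=\gen{u}$ of order $p$, such that $|\Aut_W(U)|=p-1$. Set
$W_0=O^{p'}(W)$. Let $V$ be a faithful $\F_pW$-module of dimension $n\ge p-1$
which is simple as an $\F_pW_0$-module, and which is \emph{minimally active}:
$u$ has exactly one nontrivial Jordan block on $V$. Set
\[ W^\vee=\{g\in N_W(U)\mid [g,C_V(U)]\le[U,V]\},\qquad
   \Delta_0=\{(r,1)\mid r\in\F_p^\times\}. \]
For $g\in W^\vee$, write $\mu(g)=(r,s)$ if $gug^{-1}=u^r$ and $g$ acts on the
line $C_V(U)\cap[U,V]$ as the scalar $s$. We assume that
$\mu(W^\vee)\ge\Delta_0$, with equality if $n\ge p$, and that
$W=W_0\,\mu^{-1}(\Delta_0)$.
\end{Not}

The nontrivial Jordan block has length $\min(n,p)$ by \cite[Lemma 3.3]{OR}.

\begin{Thm}[Oliver--Ruiz]\label{t:OR}
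Assume Notation \ref{n:1}. For each $2\le k\le\infty$, there is a simple
saturated fusion system $\calf=\calf_k(W,V)$ over a group $S=A\rtimes U$ with the
following properties, where $Z=Z(S)$ and $Z_2=Z_2(S)$.
\begin{enumerate}[\rm(a)]
\item $A\cong(\Z/p^k)^n$ is the unique abelian subgroup of index $p$ in $S$.
Also, $\autf(A)=W$, and $\Omega_1(A)\cong V$ as $\F_pW$-modules.
\item The essential subgroups are $A$ and the $S$-conjugates of one subgroup
$Q=Z_2\gen{x}$, where $x\in S\sminus A$. If $k=\infty$, we can take $x=u$.
\item $Z(Q)=Z$, and $Q$ is the central product of $Z$ with an extraspecial group
of order $p^3$ and exponent $p$. Also, $|N_S(Q)/Q|=p$, and
$O^{p'}(\Out_\calf(Q))\cong SL_2(p)$ acts naturally on $Q/Z\cong C_p^2$.
\item If $k<\infty$, then each element of $N_{\autf(Q)}(\Aut_S(Q))$ extends to
an element of $\autf(S)$, and $Q$ lies in a subgroup of index $p$ in $S$ that
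is normalized by $\autf(S)$.
\end{enumerate}
\end{Thm}

\begin{proof}
For (a) and (b), see \cite[Theorem A(b)]{OR}, with $V_0=V$ and the single class
$\mathcal{B}_0$, and \cite[Theorem B(b)]{OR}, with $t=0$. For (c) and (d), see
\cite[Lemmas 2.2, 2.5(b), and 4.1]{OR}.
\end{proof}

We identify $V$ with $\Omega_1(A)$.

\begin{Lem}\label{l:control}
In the situation of Theorem \ref{t:OR}, if $B\le A$, then each
$\varphi\in\autf(B)$ is the restriction of an element of $W$.
\end{Lem}

\begin{proof}
Let $\psi$ be an isomorphism in $\calf$ from $B$ to a fully centralized
subgroup. By the extension axiom, $\psi$ and $\psi\varphi$ both extend to
$C_S(B)\ge A$. The extensions send $A$ to itself, since $A$ is the only subgroup
of $S$ isomorphic to $A$. So $\psi$ and $\psi\varphi$ are restrictions of
elements of $W$.
\end{proof}

If $S$ is not Sylow in $G$, then the fusion induced by a normal subgroup of $G$
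need not be saturated. We therefore keep track only of the following
information.

\begin{Defi}\label{d:local}
A set of \emph{local data} on a finite $p$-group $S$ is a set $\calx$ of pairs
$(P,X)$, where $P\le S$ and $X\le\Aut(P)$, and where $X$ is generated by the
$X$-conjugates of $X\cap\Aut_S(P)$. It is \emph{irreducible} if $1$ and $S$ are
the only subgroups $T\nsg S$ such that $T\cap P$ is $X$-invariant for all
$(P,X)\in\calx$. A group $G\ge S$ \emph{induces} $\calx$ if $X\le\Aut_G(P)$ for
all $(P,X)\in\calx$.
\end{Defi}

\begin{Lem}\label{l:local}
Let $\calf$, $S$, and $A$ be as in Theorem \ref{t:OR}. If $k<\infty$, set $j=k$.
If $k=\infty$, assume $n\ge3$ and let $j$ be any positive integer. Set
$A_j=\Omega_j(A)$ and $S_j=A_j\rtimes U$. Then $S_j$ has an irreducible set of
local data $\calx_j$, made up of automorphisms in $\calf$, that contains
$(A_j,W_0)$.
\end{Lem}

\begin{proof}
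Let $y\in V\cap(Z_2\sminus Z)$ be the second vector in a Jordan basis for the
nontrivial block. Set $Q_j=Q\cap S_j$. If $k<\infty$, then $Q_j=Q$. If
$k=\infty$, then $Q=Z\gen{y,u}$, and $Q_j=\Omega_j(Z)\gen{y,u}=\Omega_j(Q)$ is
characteristic in $Q$. In this case the third vector $y'\in V$ of the Jordan
basis lies in $N_S(Q)\sminus Q$, so $N_S(Q)=Z\gen{y,y',u}$. In both cases, then,
every element of $\Aut_S(Q)$ is induced by an element of $S_j$. Let $X$ be the
group of restrictions to $Q_j$ of elements of $O^{p'}(\autf(Q))$. It follows that
$\calx_j=\{(A_j,W_0),(Q_j,X)\}$ is a set of local data.

Assume $1\ne T\nsg S_j$ is such that $T\cap A_j$ is $W_0$-invariant and
$T\cap Q_j$ is $X$-invariant. Then $T$ meets $Z(S_j)\le A_j$ nontrivially, so
$T\cap V\ne1$. Hence $T\ge V$, since $V$ is simple. In particular $y\in T$.
Since $X$ acts irreducibly on $Q_j/(Z\cap Q_j)\cong Q/Z$, this implies
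$T\nleq A$. So $T\ge[T,A_j]=[U,A_j]$. The $W_0$-conjugates of $[U,A_j]$ generate
$[W_0,A_j]$, and this is $A_j$ because $A_j/\mho^1(A_j)\cong V$. Thus $T=S_j$.
\end{proof}

\section{Finite groups of small sectional rank}\label{s:reduction}

In this section, $p$ is any prime.

\begin{Prop}\label{p:reduction}
Let $S$ be a nonabelian finite $p$-group with an element of order $p^k$, and let
$\calx$ be an irreducible set of local data on $S$. Let $G\ge S$ be a finite
group that induces $\calx$, and assume $62\cdot\srk_p(G)\le p^{k-1}$. Then there
is a section $H$ of $G$, containing a copy of $S$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $H$ induces $\calx$, and $\calf_S(H)\subseteq\calf_S(G)$.
\item $H$ is a central product of quasisimple groups, and $Z(H)$ is a $p$-group.
\item $S$ maps injectively to each simple quotient of $H$. Each such quotient is
sporadic, or of Lie type in characteristic different from $p$.
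\end{enumerate}
\end{Prop}

\begin{proof}
Let $H$ be a section of $G$ of minimal order that contains a copy of $S$ and
satisfies (a). Thus $62\cdot\srk_p(H)\le p^{k-1}$.

\smallskip\noindent\textbf{Step 1: }
Let $N\nsg H$. For each $(P,X)\in\calx$, the subgroup $N\cap P$ is
$X$-invariant. So $N\cap S$ is $1$ or $S$. If $S\le N$, then $\Aut_N(P)$
contains $\Aut_S(P)$ and is normalized by $X$, and hence contains $X$. In that
case $N$ induces $\calx$, and $N=H$ by minimality. This proves that
\begin{equation}\label{e:faithful}
\text{$S$ acts faithfully whenever $H$ acts nontrivially on a set.}
\end{equation}
Also, $H$ is perfect, since $[H,H]\cap S\ne1$.

Set $O=O_{p'}(H)$. Assume $P\le S$ and $\varphi\in\Hom(P,S)$ is induced by an
element $hO\in H/O$. Then $hPh^{-1}$ and $\varphi(P)$ are Sylow $p$-subgroups of
$O\varphi(P)$, so $\varphi$ is induced by an element of $Oh$. Thus
$\calf_S(H/O)=\calf_S(H)$, and $O=1$ by minimality.

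\smallskip\noindent\textbf{Step 2: }
Let $M$ be a chief factor of $H$ that is a $p$-group. Since
$\dim M\le p^{k-1}$, the group $GL(M)$ has no element of order $p^k$. So $H$
centralizes $M$ by \eqref{e:faithful}. It follows that $H/C_H(O_p(H))$ is a
$p$-group. Since $H$ is perfect, $O_p(H)=Z(H)$, and the generalized Fitting
subgroup of $H$ is $Z(H)E(H)$. In particular, $C_H(E(H))=Z(H)$.

Each composition factor of $E(H)/Z(E(H))$ has order divisible by $p$, since
$O_{p'}(H)=1$. So $H$ has at most $\srk_p(H)<p^k$ components, and by
\eqref{e:faithful} it normalizes all of them. By the Schreier property of the
finite simple groups, $H/Z(H)E(H)$ is solvable. Since $H$ is perfect, $H=E(H)$.
This proves (b).

The first statement in (c) follows from \eqref{e:faithful}. By Lemma
\ref{l:rank}, no simple quotient of $H$ is alternating or of Lie type in
characteristic $p$. The second statement now follows from the classification of
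finite simple groups.
\end{proof}

\section{Hidden automorphisms of minimally active modules}\label{s:hidden}

We next describe a condition on $V$ that rules out the groups in Proposition
\ref{p:reduction}.

\begin{Defi}\label{d:hidden}
Assume Notation \ref{n:1}. An automorphism $\varphi$ of a subspace $B\le V$ is
\emph{hidden} if $\varphi^2$ is not the restriction of an element of $W$, and
there is a subgroup $D\le W_0$ of order prime to $p$ such that
\begin{enumerate}[\rm(i)]
\item $\varphi(b)$ lies in the $D$-orbit of $b$ for each $b\in B$; and
\item $D$ fixes no nonzero vector in $V$ or in $\Lambda^2V$.
\end{enumerate}
\end{Defi}

\begin{Prop}\label{p:hidden}
Assume Notation \ref{n:1}, where $p\ge5$ and $n\ge9$, and assume that some
subspace of $V$ has a hidden automorphism. Let $\calf$, $S_j$, and $\calx_j$ be
as in Lemma \ref{l:local}. If $G\ge S_j$ is a finite group that induces
$\calx_j$, and $\calf_{S_j}(G)\subseteq\calf$, then $\srk_p(G)>p^{j-1}/62$.
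\end{Prop}

\begin{proof}
Assume otherwise, and let $H$ be as in Proposition \ref{p:reduction}. Let $B$,
$\varphi$, and $D$ be as in Definition \ref{d:hidden}. Then $D\le\Aut_H(V)$,
since $H$ induces $W_0$ on $A_j$.

\smallskip\noindent\textbf{Step 1: }
Let $L$ be a simple quotient of $H$. It contains $S_j$, which has order at least
$p^{10}$ and rank at least $9$. The order of a sporadic group is not divisible by
$p^{10}$ for any $p\ge5$. An exceptional group of Lie type in characteristic
different from $p$ has $p$-rank at most $8$ \cite[Theorem 4.10.3]{GLS}. So $L$ is
a classical group.

Exceptional Schur multipliers involve only the primes $2$ and $3$
\cite[\S\,6.1]{GLS}, and $Z(H)$ is a $p$-group. Hence there is a surjection with
central kernel
\[ \pi\colon\widetilde H=\textstyle\prod_i\bG_i^{\sigma_i}\longrightarrow H, \]
where each $\bG_i$ is one of the algebraic groups in Lemma \ref{l:classical}, and
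$\sigma_i$ is a Steinberg endomorphism of $\bG_i$.

\smallskip\noindent\textbf{Step 2: }
We lift $V$ to $\widetilde H$. Let $\widetilde V$ be the Sylow $p$-subgroup of the
nilpotent group $\pi^{-1}(V)$, and set $C=\widetilde V\cap\ker(\pi)$. The
commutator in $\widetilde V$ defines a $D$-invariant homomorphism
$\Lambda^2V\to C$. This is trivial by (ii), since $D$ has order prime to $p$. So
$\widetilde V$ is abelian.

Let $K\le\Aut_{\widetilde H}(\widetilde V)$ be the group of those automorphisms
that act on $V$ as elements of $D$. It maps onto $D$. The kernel acts trivially
on $C$ and on $V$, and hence is a $p$-group. By the Schur--Zassenhaus theorem,
there is a subgroup $\widetilde D\le K$ that maps isomorphically to $D$. Now
$C_{\widetilde V}(\widetilde D)=C$ by (ii), and so
\[ \widetilde V=C\times[\widetilde D,\widetilde V]. \]
Thus $\pi$ restricts to a $D$-equivariant isomorphism
$[\widetilde D,\widetilde V]\to V$. Let $\rho\colon B\to\widetilde H$ be the
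restriction of its inverse. By (i), $\rho(\varphi(b))$ is conjugate to $\rho(b)$
in $\widetilde H$ for each $b\in B$.

\smallskip\noindent\textbf{Step 3: }
By Lemma \ref{l:classical}, applied to each factor, $\rho\varphi^2$ is conjugate
to $\rho$ in $\widetilde H$. So $\varphi^2\in\Aut_H(B)\le\autf(B)$. By Lemma
\ref{l:control}, $\varphi^2$ is the restriction of an element of $W$, which is a
contradiction.
\end{proof}

The hypotheses of the proposition can be met at every prime $p\ge5$.

\begin{Ex}\label{ex:monomial}
Fix $p\ge5$, and set $n=2p-1$ and $V=\F_p^n$. Let $W\le GL_n(p)$ be the group of
monomial matrices whose nonzero entries have product $1$. Thus
$W=D\rtimes\Sigma_n$, where $D$ is the diagonal subgroup. Index the first $p$
coordinates by $\F_p$, and let $u$ permute them by $i\mapsto i+1$. Then
$U=\gen u$ is a Sylow $p$-subgroup of $W$, and $V$ is minimally active. The
normal closure $W_0$ of $U$ is $D\rtimes\mathrm{Alt}(n)$.

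The $n$ coordinate characters of $D$ are distinct and nontrivial, and the product
of any two distinct ones is nontrivial. So $V$ is a simple $\F_pW_0$-module, and
condition (ii) in Definition \ref{d:hidden} holds.

An element of $W^\vee$ fixes the last $p-1$ basis vectors. On the first $p$, it
acts as a scalar $c$ times an affine permutation of $\F_p$, and $c=1$ because
$c^p=1$. So $W^\vee$ is the group of affine permutations, and
$\mu(W^\vee)=\Delta_0$. It contains an odd permutation, and hence $W=W_0W^\vee$.
We are thus in the situation of Notation \ref{n:1}.

Set $B=\F_p^2$. Since $n\ge p+1$, we can choose nonzero linear forms
$\ell_1,\dots,\ell_n$ on $B$ such that every line in $B$ is the kernel of one of
them. Embed $B$ in $V$ via $(\ell_1,\dots,\ell_n)$. Let $\lambda$ generate
$\F_p^\times$, and let $\varphi\in\Aut(B)$ be multiplication by $\lambda$. We
claim that $\varphi$ is hidden.

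Given $b\in B$, choose $i$ such that $\ell_i(b)=0$. The diagonal matrix with
entry $1$ in position $i$ and $\lambda$ elsewhere lies in $D$, since
$\lambda^{n-1}=1$. It sends $b$ to $\lambda b$. This proves (i).

Now assume that $w\in W$ acts on $B$ as $\lambda^2$. Write
$(\lambda^{-2}wv)_i=c_iv_{\tau(i)}$ for $v\in V$, where $\tau\in\Sigma_n$. Then
$\ell_i=c_i\ell_{\tau(i)}$ for all $i$. Since the $\ell_i$ are nonzero, the
product of the $c_i$ over each cycle of $\tau$ is $1$. But
$\prod_ic_i=\lambda^{-2n}=\lambda^{-2}$, and this is not $1$ since $p\ge5$. So
there is no such $w$.
\end{Ex}

\section{Growth of the index over finite $p$-groups ($p\ge5$)}\label{s:finite}

For the upper bound, we carry out Park's construction in a number of steps that
does not depend on $k$.

\begin{Lem}\label{l:biset}
Let $\calf$ be a fusion system over a finite $p$-group $S\ne1$, each of whose
subgroups is generated by $s$ elements. Let $\calr$ be a set of subgroups of $S$
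that contains $S$ and is closed under intersections and $\calf$-conjugacy. Assume
that $\calf$ is generated by automorphisms of members of $\calr$, and that each
chain in $\calr$ has at most $h$ members. Then $\calf=\calf_S(G)$ for a group
$G\cong S\wr\Sigma_N$ with $N\le|S|^{(2s+5)h}$.
\end{Lem}

\begin{proof}
Let $\cald$ be the set of subgroups
\[ \Delta(P,\psi)=\{(g,\psi(g))\mid g\in P\}\le S\times S \qquad
   (P\in\calr,\ \psi\in\Hom_\calf(P,S)). \]
It is closed under conjugation and has at most $|S|^{2s}$ members. Define the
\emph{level} of $\Delta(P,\psi)$ to be the largest number of members in a chain
in $\calr$ with top member $P$. This depends only on the $\calf$-conjugacy class
of $P$, and it is strictly monotone under inclusion.

We construct an $(S\times S)$-set $Y$, with all stabilizers in $\cald$, such that
$|Y^\Delta|$ is positive for $\Delta\in\cald$ and depends only on the level of
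$\Delta$. Start with $Y=\varnothing$, and do the following for $i=h,h-1,\dots,1$
in turn. Set $m=|S|^2(|Y|+1)$, and replace $Y$ by $|S|^2$ copies of itself. Then,
for one $\Delta$ in each conjugacy class of level $i$, add
\[ \frac{m-|Y^\Delta|}{|N_{S\times S}(\Delta):\Delta|} \]
copies of $(S\times S)/\Delta$. This number is a positive integer. The new orbits
have no points fixed by the members of any other class of level at least $i$. So
afterwards, $|Y^\Delta|=m$ for all $\Delta$ of level $i$, and $|Y^\Delta|$ is
still constant on each higher level. Each step multiplies $|Y|+1$ by at most
$|S|^2(1+|S|^{2s+2})\le|S|^{2s+5}$.

Let $G$ be the group of permutations of $Y$ that commute with the free action of
$1\times S$. Then $G\cong S\wr\Sigma_N$ where $N=|Y|/|S|$. The action of
$S\times1$ embeds $S$ in $G$.

Fix $R\in\calr$ and $\alpha\in\autf(R)$. Consider $Y$ as an $(R\times S)$-set,
once by restriction and once via $\alpha\times\mathrm{Id}$. In both actions all
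stabilizers lie in $\cald$, since $\calr$ is closed under intersections and
$\calf$-conjugacy. Each member of $\cald$ contained in $R\times S$ has the same
number of fixed points in the two actions. So the two $(R\times S)$-sets are
isomorphic, and an isomorphism between them is an element of $G$ that induces
$\alpha$. Thus $\calf\subseteq\calf_S(G)$.

Conversely, assume that $g\in G$ induces $\varphi\in\Hom(P,S)$. Choose $z\in Y$
fixed by $\Delta(S,\mathrm{Id})$. Then $g(z)$ is fixed by $(\varphi(a),a)$ for
all $a\in P$. Its stabilizer has the form $\Delta(P',\psi)$ with $\psi$ in
$\calf$, so $\psi\varphi=\mathrm{Id}_P$. Hence $\varphi$ is in $\calf$.
\end{proof}

\begin{Lem}\label{l:upper}
Assume Notation \ref{n:1}. There is a constant $C$ such that
$e(\calf_k(W,V))\le p^{Ck}$ for all $2\le k<\infty$.
\end{Lem}

\begin{proof}
Set $\calf=\calf_k(W,V)$ and $\calc=\{C_A(W')\mid W'\le W\}$, and define
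\[ \calr=\{P\le S\mid \mho^1(P)\le A'\le P\text{ for some }A'\in\calc\}. \]
Since $\calc$ is closed under intersections, so is $\calr$. Upon taking $A'=A$ or
$A'=Z=C_A(U)$, we see that $\calr$ contains $S$, $A$, and the conjugates of $Q$.
By Alperin's fusion theorem, $\calf$ is generated by automorphisms of these
subgroups.

By Theorem \ref{t:OR}(d) and the Frattini argument, $\calf$ is in fact generated
by $\autf(S)$, $W$, and $O^{p'}(\autf(Q))$. The first two groups permute $\calc$,
and hence send members of $\calr$ in their domains to members of $\calr$. The
third centralizes $Z=Z(Q)$, since it is generated by conjugates of $\Aut_S(Q)$.
If $P\le Q$ and $\mho^1(P)\le A'\le P$ with $A'\in\calc$, then also
$\mho^1(P)\le A'\cap Z\le P$. These inclusions are preserved when $P$ is replaced
by its image under an element of $O^{p'}(\autf(Q))$. So $\calr$ is closed under
$\calf$-conjugacy.

Each $P\in\calr$ contains a member of $\calc$ with index at most $p^{n+1}$. So
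the members of $\calr$ have at most $(n+2)|\calc|$ different orders, and
$|\calc|$ is at most the number of subgroups of $W$. Lemma \ref{l:biset} now
applies with $s=n+1$, and with $h$ independent of $k$. The result follows, since
$v_p(|S\wr\Sigma_N|)\le N(v_p(|S|)+1)$ and $|S|=p^{nk+1}$.
\end{proof}

\begin{Th}\label{ThA}
Fix a prime $p\ge5$. Let $(W,V)$ be as in Notation \ref{n:1}, with $n\ge9$, and
assume that some subspace of $V$ has a hidden automorphism. For example, let
$(W,V)$ be as in Example \ref{ex:monomial}, where $n=2p-1$. For $2\le k<\infty$,
let $\calf_k=\calf_k(W,V)$, a simple fusion system over a group $S_k$ of order
$p^{nk+1}$.
\begin{enumerate}[\rm(a)]
\item If $G\ge S_k$ is a finite group such that $\calf_{S_k}(G)=\calf_k$, then
$\srk_p(G)>p^{k-1}/62$.
\item There is a constant $C$, independent of $k$, such that
\[ \tfrac1{62}\,p^{k-1}-nk-1<e(\calf_k)\le p^{Ck}. \]
\end{enumerate}
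\end{Th}

\begin{proof}
A group $G$ as in (a) induces the local data $\calx_k$ of Lemma \ref{l:local}. So
(a) follows from Proposition \ref{p:hidden}. It implies the lower bound in (b),
since $v_p(|G|)\ge\srk_p(G)$. The upper bound is Lemma \ref{l:upper}.
\end{proof}

\section{Fusion systems over discrete $p$-toral groups}\label{s:infinite}

A \emph{linear torsion group} is a subgroup of $GL_N(K)$, for some field $K$, in
which every element has finite order. We use two facts about a compact Lie group
$G$. Each discrete $p$-toral subgroup of $G$ lies in a maximal one $S^+$
\cite[Proposition 9.3]{BLO3}. Also, $\calf_{S^+}(G)$ is isomorphic to the fusion
system of a linear torsion group, in characteristic different from $p$, over one
of its Sylow $p$-subgroups \cite[Theorem B]{BLOR}.

For the pair $(W,V)$ of Example \ref{ex:monomial}, the system
$\calf_\infty(W,V)$ is the fusion system of the $p$-compact group
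$X(p-1,p-1,2p-1)$; see \cite[Table 5.1]{OR}. So the next theorem applies to a
$p$-compact group at each prime $p\ge5$.

\begin{Th}\label{ThB}
Let $p$ and $(W,V)$ be as in Theorem \ref{ThA}, and let $\calf=\calf_\infty(W,V)$,
a simple fusion system over a discrete $p$-toral group $S$. There is no group
$\varGamma\ge S$ with $\calf_S(\varGamma)=\calf$ in any of the following classes:
\begin{enumerate}[\rm(a)]
\item locally finite groups whose finite subgroups have bounded sectional
$p$-rank;
\item linear torsion groups in characteristic different from $p$;
\item compact Lie groups, connected or not.
\end{enumerate}
\end{Th}

\begin{proof}
\textbf{(a) } Assume that $\varGamma$ is locally finite and
$\calf_S(\varGamma)=\calf$. For each $j$, let $G_j\le\varGamma$ be generated by
$S_j$ and finitely many elements that induce the automorphisms in $\calx_j$. Then
$G_j$ is finite, and $\srk_p(G_j)>p^{j-1}/62$ by Proposition \ref{p:hidden}. So
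these ranks are unbounded.

\smallskip\noindent\textbf{(b) }
A linear torsion group $\varGamma\le GL_N(K)$ is locally finite by Schur's
theorem. If $K$ has characteristic different from $p$, then each finite
$p$-subgroup of $\varGamma$ is monomial over the algebraic closure of $K$, and so
has sectional rank at most $2N$. Hence (a) applies.

\smallskip\noindent\textbf{(c) }
If $\varGamma$ is a compact Lie group, then $\calf_S(\varGamma)$ is a full
subcategory of $\calf_{S^+}(\varGamma)$ for some maximal discrete $p$-toral
subgroup $S^+\ge S$. By the result of \cite{BLOR} quoted above, it is then also
induced by a group as in (b).
\end{proof}

\section{The primes $2$ and $3$}\label{s:small}

Proposition \ref{p:hidden} is not available for $p\le3$. Instead, we show that a
bound on the index would make the automorphisms of $A$ integral. In this section,
$O(1)$ denotes a quantity that is bounded independently of $k$.

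\begin{Lem}\label{l:bounded}
Let $p\in\{2,3\}$, and fix $r\ge1$. Assume that for infinitely many $k$, we are
given a nonabelian finite $p$-group $S_k$, an irreducible set of local data on
$S_k$ containing a pair $(A_k,X_k)$ with $A_k\cong(\Z/p^k)^r$, and a finite group
$G_k\ge S_k$ that induces these data. Assume also that $v_p(|G_k|)=rk+O(1)$. Then
for infinitely many $k$, Proposition \ref{p:reduction} gives a quasisimple group
$H_k$, and either
\begin{enumerate}[\rm(a)]
\item $H_k/Z(H_k)$ is a Suzuki or Ree group in characteristic different from $p$;
or
\item the image of $X_k$ in $\Aut(\Omega_1(A_k))\cong GL_r(p)$ is conjugate to
the reduction modulo $p$ of a finite subgroup of $GL_r(\Z)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $A_k$ has bounded index in a Sylow $p$-subgroup of $G_k$, the ranks
$\srk_p(G_k)$ are bounded. So Proposition \ref{p:reduction} applies for large
$k$. Each simple quotient of $H_k$ contains $A_k$, so for large $k$ there is only
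one such quotient $L$, and it is not sporadic. Its Lie rank is bounded, since
classical groups of large rank have large alternating groups as sections. We can
thus assume that the Lie type of $L$ is fixed, and that (a) does not hold. Then
$L$ has bounded index in $\bG^\sigma$, where $\bG$ is a simple algebraic group of
adjoint type and $\sigma$ is a Frobenius endomorphism for an $\F_q$-structure.

Let $d\in\{1,2\}$ be the order of $q$ modulo $3$ if $p=3$, or modulo $4$ if
$p=2$. Let $a$ be the multiplicity of the cyclotomic polynomial $\Phi_d$ in the
order polynomial of $\bG^\sigma$, and set $v=v_p(\Phi_d(q))$. Since
$v_p(\Phi_i(q))\le1$ for all $i\ne d$, we have $v_p(|\bG^\sigma|)=av+O(1)$.

Let $\bT$ be a Sylow $d$-torus of $\bG$ \cite[\S\,25]{MT}. It is a
$\sigma$-stable torus of dimension $a$, and $\bT^\sigma\cong(\Z/\Phi_d(q))^a$.
After conjugating $\bT$, we can assume that $A_k$ and $O_p(\bT^\sigma)$ lie in
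the same Sylow $p$-subgroup of $\bG^\sigma$. Both have bounded index in it, so
their intersection has bounded index in each of them. It follows that $a=r$ for
large $k$, and that $v=k+O(1)$. It also follows that for each fixed $j$ and all
large $k$, the group $\Omega_j(A_k)$ is the full $p^j$-torsion subgroup
$\bT[p^j]$ of $\bT$.

Choose a $\sigma$-stable maximal torus containing $\bT$. Inside its cocharacter
lattice, the cocharacter lattice $Y$ of $\bT$ is the $(\pm1)$-eigenlattice of an
automorphism of the root system. There are only finitely many such automorphisms.
So we can choose $j$, independently of $k$, such that each root that is
nontrivial on $\bT$ is nontrivial on $\bT[p^j]$. Then
\[ C_\bG(\Omega_j(A_k))^\circ=C_\bG(\bT). \]
Thus $N_L(A_k)$ normalizes $C_\bG(\bT)$. It therefore normalizes $\bT$, which is
the unique Sylow $d$-torus in the connected center of $C_\bG(\bT)$. So the finite
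group $N_L(A_k)$ acts on $Y\cong\Z^r$, and $\Omega_1(A_k)=\bT[p]\cong Y/pY$ as
modules. Since $X_k\le\Aut_L(A_k)$, this proves (b).
\end{proof}

We recall some properties of the Benson--Solomon system $\calf=\Sol(q)$, for an
odd prime power $q$ \cite{LO,LyS}. It is a saturated fusion system over a Sylow
$2$-subgroup $S$ of $\Spin_7(q)$, and contains $\calf_S(\Spin_7(q))$. All
involutions in $S$ are $\calf$-conjugate, and $\Out_\calf(S)=1$. If
$k=v_2(q^2-1)-1$, then $S$ has a normal subgroup $A\cong(\Z/2^k)^3$ of index
$16$, and $\autf(A)\cong C_2\times GL_3(2)$ acts on $\Omega_1(A)$ as $GL_3(2)$.

\begin{Th}\label{ThC}
For every prime $p$, the exoticity index is unbounded on simple saturated fusion
systems over finite $p$-groups. More precisely, the following hold.
\begin{enumerate}[\rm(a)]
\item For $p=2$, the index $e(\Sol(q))$ tends to infinity with $v_2(q^2-1)$.
\item For $p=3$, let $W=GL_2(3)$, and let $V$ be its natural module. Then
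$e(\calf_k(W,V))$ tends to infinity with $k$.
\end{enumerate}
\end{Th}

\begin{proof}
The case $p\ge5$ is contained in Theorem \ref{ThA}.

\smallskip\noindent\textbf{(a) }
Set $\calf=\Sol(q)$, and let $T\ne1$ be strongly closed in $\calf$. Then $T$
contains all involutions in $S$. Its image in $\varOmega_7(q)$ is therefore a
nontrivial strongly closed $2$-subgroup. By Foote's theorem \cite{Foote}, the
only finite simple groups with a nontrivial strongly closed $2$-subgroup that is
not Sylow are among the groups $PSU_3(2^a)$ and $Sz(2^a)$. So $T=S$. Since
$\Out_\calf(S)=1$, it follows that $\calf$ is simple.

Let $\calx$ be the set of pairs $(P,O^{2'}(\autf(P)))$, for $P$ fully normalized
in $\calf$. Since $\Out_\calf(S)=1$, these groups generate $\calf$, by Alperin's
fusion theorem and the Frattini argument. So $\calx$ is an irreducible set of
local data, and it contains $(A,\autf(A))$.

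If the index were bounded for infinitely many values of $k$, then Lemma
\ref{l:bounded} would apply with $r=3$. Case (a) of that lemma is impossible,
since the Sylow $2$-subgroups of ${}^2G_2(3^a)$ have order $8$. Case (b) is
impossible, since $GL_3(\Z)$ has no element of order $7$.

\smallskip\noindent\textbf{(b) }
Here $W_0=SL_2(3)$, and $W^\vee$ is the group of upper triangular matrices. So
$\mu(W^\vee)=\F_3^\times\times\F_3^\times$. Also, $\mu^{-1}(\Delta_0)$ contains
$\mathrm{diag}(1,-1)$. Thus $(W,V)$ is as in Notation \ref{n:1}.

Set $\calf=\calf_k(W,V)$. By \cite[Proposition 4.9(a)]{OR}, $1+u+u^2$ annihilates
$A$, so every element of $S\sminus A$ has order $3$. Let $S^*\ge Q$ be the
subgroup of index $3$ in Theorem \ref{t:OR}(d). The nonempty set
$S\sminus(A\cup S^*)$ is invariant under $\autf(S)$, and meets no essential
subgroup. So its elements are not $\calf$-conjugate to elements of $A$. In
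particular, $\calf$ has more than one conjugacy class of elements of order $3$.

Assume that the index is bounded for infinitely many $k$, and apply Lemma
\ref{l:bounded}, with $r=2$, to the local data of Lemma \ref{l:local}. Finite
subgroups of $GL_2(\Z)$ have order at most $12$, while $|W_0|=24$. So we are in
case (a) of Lemma \ref{l:bounded}. Suzuki groups have order prime to $3$, and the
simple groups ${}^2F_4(q)$ have trivial Schur multiplier. Hence
$H_k\cong{}^2F_4(q)$ for some $q$. All elements of order $3$ in this group are
conjugate, as one sees from its fusion system in \cite[Table 4.2]{OR}. This is
impossible, since $\calf_S(H_k)\subseteq\calf$.
\end{proof}

\appendix

\section{Background on simple and classical groups}

The following two lemmas were used in Sections \ref{s:reduction} and
\ref{s:hidden}.

\begin{Lem}\label{l:rank}
Let $L$ be a finite simple group that is alternating or of Lie type in
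characteristic $p$. If $L$ has an element of order $p^k$, where $k\ge2$, then
$\srk_p(L)>p^{k-1}/62$.
\end{Lem}

\begin{proof}
If $L=\mathrm{Alt}(N)$, then $N\ge p^k$, and $L$ contains an elementary abelian
$p$-group of rank $p^{k-1}$.

Now let $L$ be of Lie type, and let $\ell$ be the rank of the underlying
algebraic group. Some central $p'$-extension of $L$ has a faithful module in
characteristic $p$ of dimension at most $31\ell$. Indeed, we can use the natural
module in the classical cases, and the adjoint module in the others. Hence
$p^{k-1}<31\ell$. The root subgroups for the simple roots give an elementary
abelian quotient of a Sylow $p$-subgroup. It has rank at least $\ell$, or at
least $\ell/2$ for the Suzuki and Ree groups. So $31\ell\le62\cdot\srk_p(L)$.
\end{proof}

\begin{Lem}\label{l:classical}
Let $p$ be an odd prime. Let $\bG$ be $SL_N$, $Sp_N$, or $\Spin_N$ over an
algebraically closed field of positive characteristic different from $p$, where
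$N$ is even if $\bG=\Spin_N$ and the characteristic is $2$. Let $\sigma$ be a
Steinberg endomorphism of $\bG$. Let $B$ be a finite abelian $p$-group, and fix
$\varphi\in\Aut(B)$ and $\rho\in\Hom(B,\bG^\sigma)$. Assume that
$\rho(\varphi(b))$ is conjugate to $\rho(b)$ for each $b\in B$. Then
$\rho\varphi^2$ is conjugate to $\rho$ by an element of $\bG^\sigma$.
\end{Lem}

\begin{proof}
Write the natural module as $M=\bigoplus_\chi M_\chi$, where $B$ acts via $\rho$
on $M_\chi$ through the character $\chi$. The actions via $\rho$ and
$\rho\varphi$ have the same Brauer character. So
$\dim M_\chi=\dim M_{\chi\varphi^{-1}}$ for all $\chi$. Any $g\in GL(M)$ that
sends each $M_\chi$ to $M_{\chi\varphi^{-1}}$ satisfies
$g\rho(b)g^{-1}=\rho(\varphi(b))$ on $M$, and then $g^2$ conjugates $\rho$ to
$\rho\varphi^2$.

If $\bG=SL_N$, we can scale $g$ to have determinant $1$. In the other cases,
$\chi\ne\chi^{-1}$ for all $\chi\ne1$, since $p$ is odd. The spaces $M_\chi$ and
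$M_{\chi^{-1}}$ are then totally singular and dual to each other, and $M$ is the
orthogonal sum of these pairs and $M_1$. So we can choose $g$ to be an isometry.
In the orthogonal case, $g^2\in SO(M)$. The kernel of $\Spin_N\to SO(M)$ is a
$2$-group, so $p$-elements lift uniquely, and a lift of $g^2$ conjugates $\rho$
to $\rho\varphi^2$ in $\Spin_N$. Thus in all cases, $\rho$ and $\rho\varphi^2$
are conjugate in $\bG$.

The centralizer $C_\bG(\rho(B))$ is the stabilizer in $\bG$ of all of the spaces
$M_\chi$. This is a Levi subgroup, and hence is connected. The elements of $\bG$
that conjugate $\rho$ to $\rho\varphi^2$ form a $\sigma$-stable coset of it. By
the Lang--Steinberg theorem \cite[\S\,21]{MT}, this coset contains an element of
$\bG^\sigma$.
\end{proof}

\end{document}
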